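\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{Remarks}[prop]{Remarks}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\D{{\mathcal D}}
\def\inter{\mathop{\rm int}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
\def\SO{\mathop{\rm SO}\nolimits}
\def\co{\colon\thinspace}
\def\blow{\overline{{\mathbb C}P^2}}
\begin{document}
\title{A dichotomy for diffeotopy groups of exotic smoothings of $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an infinite end sum of copies of any smoothing of $\R^4$, we show that the orientation-preserving diffeotopy group is either trivial or contains the full symmetric group on a countably infinite set, and hence every countable group. The latter holds for all of Gompf's examples of this form, and for the infinite sum of every small exotic $\R^4$. For suitable examples, the groups that embed in the diffeotopy group at infinity with no nontrivial element extending are precisely the countable ones. The trivial case also occurs: every orientation-preserving diffeomorphism of the universal $\R^4$ is isotopic to the identity. This solves a problem of Gompf and answers his question on isometry groups.
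\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Euclidean space has many symmetries, but none that preserve orientation survive up to isotopy. In dimension 4, the situation changes with the smooth structure. Let $R$ be an {\em $\R^4$-homeomorph}, that is, a smooth manifold homeomorphic to $\R^4$. Write $\D(R)$ for its group of isotopy classes of self-diffeomorphisms, $\D_+(R)$ for the orientation-preserving subgroup, and $r\co\D(R)\to\D^\infty(R)$ for restriction to the corresponding group of germs at infinity. Gompf \cite[Theorem~4.4]{G} discovered that $\D_+(R)$ and its image under $r$ can be uncountable. His manifolds are end sums $\natural_\infty E$ of countably infinitely many copies of a carefully chosen exotic $E$. His groups act on $\R^4$ permuting a family of rays, and include $\Q^\omega$, countable free groups and countable groups of isometries of Euclidean or hyperbolic 3-space. Their elements are distinguished by gauge theory, through a device from cork theory \cite{AKMR}. Masuda \cite{M} used actions defined only up to isotopy to obtain further groups, including all polycyclic ones, and Nonino \cite{N} carried Gompf's results over to punctured 4-manifolds. To our knowledge, it has remained unknown whether all countable groups, or even all finite groups, occur as subgroups, and $\D(R)$ has not been computed for any exotic $R$.

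We settle these matters by studying all manifolds of the form $\natural_\infty E$, which we call {\em infinite sums}. Let $S_\infty$ be the group of all permutations of $\N=\{0,1,2,\dots\}$.

\begin{thm}\label{introDich}
For every infinite sum $R$, either $\D_+(R)$ is trivial or it contains a copy of $S_\infty$ that injects into $\D^\infty(R)$.
\end{thm}

\noindent See Theorem~\ref{dich}. The group $S_\infty$ contains every countable group and every countable product of such groups. It also contains all of Gompf's groups, since these act effectively on countable sets of rays. In a natural sense nothing larger is possible: if a group of isotopy classes on any manifold is detected on compact subsets, as ours is, then it embeds in $S_\infty$ (Proposition~\ref{sharp}).

Because of the dichotomy, a single nontrivial isotopy class forces all of these groups to appear. We also give a direct criterion that uses no gauge theory. Recall that an $\R^4$-homeomorph is {\em small} if each of its compact subsets embeds in $\R^4$, and {\em large} otherwise.

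\begin{thm}\label{introEx}
The second alternative holds for $\natural_\infty E$ whenever $E$ is a small exotic $\R^4$, and for every manifold constructed in \cite[Theorem~4.4]{G}. In particular, there are uncountably many small Stein $\R^4$-homeomorphs $R$, and uncountably many large ones, for which every countable group embeds in $\D_+(R)$ and $\D^\infty(R)$.
\end{thm}

\noindent See Theorem~\ref{small} and Corollary~\ref{examples}. Gompf also showed that the set of cosets $\D^\infty(R)/r(\D(R))$ is always countable, and that certain nonfinitely generated groups inject into it \cite[Theorems~2.4 and~4.6]{G}. Countability turns out to be the only restriction (Theorem~\ref{cok}):

\begin{thm}
There are both small and large $\R^4$-homeomorphs $R$ with the following property: a group is isomorphic to a subgroup of $\D^\infty(R)$ meeting $r(\D(R))$ trivially if and only if it is countable.
\end{thm}

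It is less obvious that an exotic manifold can satisfy the first alternative of Theorem~\ref{introDich}. The universal $\R^4$ of Freedman and Taylor \cite{FT}, denoted $R_U$, is an infinite sum. Gompf proved that $r$ is onto for this manifold, and posed the problem of determining $\D(R_U)$ \cite[Theorem~5.1 and Problem~5.2]{G}. We solve it in Theorem~\ref{univ}:

\begin{thm}
Every orientation-preserving self-diffeomorphism of $R_U$ is isotopic to the identity. Hence, $\D(R_U)\cong\D^\infty(R_U)\cong\Z_2$.
\end{thm}

\noindent For the standard $\R^4$, the corresponding statement about $\D^\infty$ is equivalent to the smooth Schoenflies Conjecture \cite[Section~2]{G}. As a consequence of the theorem, isometry groups of an exotic $\R^4$ need not inject into its diffeotopy group (Corollary~\ref{isom}). This answers \cite[Question~1.7]{G}. Our results leave the following open:

\begin{ques}
Are $\R^4$ and $R_U$ the only infinite sums with $\D_+$ trivial?
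\end{ques}

The alternatives are separated by whether each compact subset of one summand of $R\natural R$ can be isotoped into the other. This condition is modeled on the approximately inner half flips of $C^*$-algebra theory, which make infinite tensor powers strongly self-absorbing \cite{TW}, so that their automorphism groups are contractible \cite{DP}. We use no results from that subject. The idea of detecting a permutation of summands by embedding them in different places comes from \cite{AKMR} and \cite{G}. For $R_U$, we break a topological motion into small pieces, in the spirit of Edwards and Kirby \cite{EK}. Each piece is smoothed using a distant copy of $R_U$, as in \cite{FT} and \cite[Theorem~5.1]{G}. We then turn the resulting diffeomorphism into an isotopy by shrinking its support.

Section~\ref{Sums} collects background. Section~\ref{Trivial} proves the half of the dichotomy giving trivial diffeotopy, and Section~\ref{Sym} proves the other half and its applications. Section~\ref{Univ}, on $R_U$, is independent of Section~\ref{Sym}. Unless otherwise specified, manifolds are smooth and oriented, and homeomorphisms and codimension-0 embeddings preserve orientation. (The groups $\D$ and $\D^\infty$ allow reversals.) Isotopies are smooth and ambient, and need not have compact support. An isotopy moving a compact set can always be cut off to have compact support. The symbol $\approx$ denotes diffeomorphism. Numbered results of \cite{G} refer to the arXiv version.

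\section{End sums and half-spaces}\label{Sums}

A {\em half-space} in an $\R^4$-homeomorph $M$ is the closure $P$ of one side of a properly embedded $\R^3$. Its {\em type} is the diffeomorphism type of $\inter P$. We use the following standard facts; see \cite[Appendix]{Ginf}, \cite{CKS} and \cite{CG}.

\begin{itemize}
\item[(H1)] Every half-space is homeomorphic to the closed upper half-space $\R^4_+$ (Cantrell's theorem, \cite[Section~7]{CKS}). Thus its type is an $\R^4$-homeomorph. The manifold $M$ is the end sum of the types of the two sides, and every end sum of two $\R^4$-homeomorphs splits in this way.
\item[(H2)] Any two proper embeddings $\R^4_+\to M$ are ambiently isotopic. (This is the uniqueness of rays and their regular neighborhoods.)
\item[(H3)] End sums of countable families of $\R^4$-homeomorphs are well defined, commutative and associative, with $\R^4\approx\natural_\infty\R^4$ as identity. Each compact subset of an end sum lies in the interior of a boundary sum of compact submanifolds of finitely many summands.
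\end{itemize}

Capping a half-space $P$ with $\R^4_+$ gives a manifold diffeomorphic to $\inter P$. Applying (H2) to the caps, we see that {\em two half-spaces of the same type are diffeomorphic, by a map extending any given identification of closed boundary collars.} We call images of proper embeddings of $\R^4_+$ {\em standard} half-spaces.

It will be helpful to have a fixed model of $\natural_\infty E$. Use coordinates $(x,y)\in\R^3\times\R=\R^4$. For $n\in\N$, let $D_n\subset\R^3$ be the closed unit ball centered at $(3n,0,0)$. Let $H_0\subset\inter D_0\times(-\infty,0)$ be a closed regular neighborhood of a downward vertical ray, and let $H_n\subset D_n\times\R$ be its horizontal translate. By (H1), we can change the smoothing of $\R^4$ inside $H_0$, away from its boundary, to make it a half-space of type $E$. Make the same change in each $H_n$ by translation. The result is our {\em model with summand $E$}.

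If $R$ is an infinite sum, then $R\approx\natural_\infty R\approx R\natural R$ by (H3), so we can take the summand to be $R$ itself. Every half-space of type $R$ is then diffeomorphic to the region $y\le0$ of the model. In particular, its interior contains half-spaces of type $R$ avoiding any given compact set.

The next lemma says that half-spaces can swallow balls and arcs.

\begin{lem}\label{finger}
Let $P\subset M$ be a half-space. Let $A\subset M$ be either a smooth 4-ball disjoint from $P$, or a finite disjoint union of arcs with endpoints in $\inter P$. Then a compactly supported isotopy carries $P$ onto a half-space $N\supset P$ with $A\subset\inter N$. The isotopy can be chosen to fix any given compact subset of $\inter P$.
\end{lem}

\begin{proof}
In the case of arcs, first push $\partial P$ slightly outward to be transverse to $A$. In both cases there is then a compactly supported isotopy $\psi_t$, fixing $P$, that moves $A-P$ into an exterior collar of $\partial P$. For a ball this is the Disk Theorem. For arcs, note that $M-\inter P$ deformation retracts to its boundary by (H1), and that homotopy implies isotopy for arcs in a 4-manifold. Now push a compact part of $\partial P$ along the collar past $\psi_1(A)$, and then apply $\psi_t^{-1}$.
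\end{proof}

We recall the terminology at infinity from \cite[Section~2]{G}. A {\em diffeomorphism at infinity} is the germ of a diffeomorphism between closed neighborhoods of infinity. It {\em extends} if it is the germ of a diffeomorphism of the whole manifolds. The group $\D^\infty(R)$ consists of such self-maps up to proper isotopy of representatives. Since closed neighborhoods of infinity have compact boundary, the Isotopy Extension Theorem gives the following fact, which is also used in \cite{G}:

\begin{itemize}
\item[(I)] A diffeomorphism at infinity that is isotopic to the germ of a diffeomorphism $f$ extends to a diffeomorphism isotopic to $f$. In particular, each element of $\ker r$ has a compactly supported representative.
\end{itemize}

\section{Trivial diffeotopy}\label{Trivial}

\begin{de}
Split $E\natural F$ into half-spaces $P_E$ and $P_F$ of types $E$ and $F$. We say that $F$ {\em engulfs} $E$ if each compact subset of $\inter P_E$ can be isotoped into $\inter P_F$.
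\end{de}

\noindent By uniqueness of half-spaces, this does not depend on the splitting. The goal of this section is the following.

\begin{thm}\label{trivial}
If an infinite sum $R$ engulfs itself, then $\D_+(R)$ is trivial.
\end{thm}

The proof replaces the dilations that trivialize $\D_+(\R^4)$ by more general expansions. Call an open set $V\subset M$ {\em expandable} if there are an isotopy $\varphi_t$ of $M$, $0\le t<\infty$, with $\varphi_0=\id$, and a diffeomorphism $\varphi\co V\to M$, such that on each compact subset of $V$ we have $\varphi_t=\varphi$ for all large $t$. For example, the complement of a standard half-space is expandable, by stretching along the last coordinate of $\R^4_+$.

\begin{lem}\label{conj}
If $V\subset M$ is expandable and $f$ is a diffeomorphism of $M$ with $f(V)=V$, then $f$ is isotopic to $\varphi\circ(f|V)\circ\varphi^{-1}$.
\end{lem}

\begin{proof}
On each compact subset of $M$, the map $\varphi_t\circ f\circ\varphi_t^{-1}$ equals $\varphi\circ f\circ\varphi^{-1}$ for all large $t$. Reparametrizing $[0,\infty]$ by $[0,1]$ gives a smooth family of diffeomorphisms.
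\end{proof}

\begin{lem}\label{expand}
Suppose an infinite sum $R$ engulfs itself, and $M=R\natural R$ is split into half-spaces $P$ and $P'$ of type $R$. Then $\inter P$ is expandable.
\end{lem}

\begin{proof}
We first show that for compact sets $C\subset\inter P$ and $K\subset M$, there is an isotopy fixing $C$ and moving $K$ into $\inter P$. Enlarge $K$ to consist of compact 4-manifolds $J\subset\inter P$ and $J'\subset\inter P'$ joined by a 1-handle, with $C\subset\inter J$. Choose a half-space $H\subset\inter P$ of type $R$ disjoint from $J$. Since $P$ has one end, we can join $H$ to $P'$ by a 1-handle $T\subset P-J$. The interior $W$ of $P'\cup T\cup H$ is disjoint from $J$. The cocore of $T$ splits $W$ into two half-spaces of type $R$, one containing $J'$ in its interior and the other lying in $\inter P$. By hypothesis, a compactly supported isotopy of $W$ moves $J'$ into $\inter P$. Extend this by the identity over $M$. Now only the 1-handle of $K$ leaves $\inter P$. The inverse of the isotopy of Lemma~\ref{finger} moves its core into $\inter P$ while fixing the rest of our pieces, $J$ and the image of $J'$. Thinning the handle, away from $C$, completes the required isotopy.

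Now choose exhaustions $C_1\subset C_2\subset\cdots$ of $\inter P$ and $\emptyset=K_0\subset K_1\subset\cdots$ of $M$ by compact sets, each in the interior of the next, and set $C_0=\emptyset$. Suppose that $\varphi_t$ has been defined for $t\le n$, with $\varphi_n^{-1}(K_n)\subset\inter P$. Choose an isotopy $\psi_s$, $0\le s\le1$, stationary near $s=0,1$, that fixes $C_n\cup\varphi_n^{-1}(K_n)$ and moves $\varphi_n^{-1}(K_{n+1})$ into $\inter P$. Set $\varphi_{n+s}=\varphi_n\circ\psi_s^{-1}$. Then $\varphi_{n+1}^{-1}(K_{n+1})\subset\inter P$, so the induction continues. For $t\ge n$, both $\varphi_t|C_n$ and $\varphi_t^{-1}|K_n$ are independent of $t$. Their limits are mutually inverse smooth maps between $\inter P$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trivial}]
Let $f$ be an orientation-preserving diffeomorphism of $R$. By (H2), we may assume after isotopy that $f$ is the identity near a standard half-space $P_0$. Let $V=R-P_0$. This is expandable in $R$, so by Lemma~\ref{conj} it suffices to show that $f|V$ is trivial in $\D(V)$.

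Form $M\approx R\natural R$ by replacing $P_0$ with a half-space $P'$ of type $R$. Extend $f|V$ by the identity to a diffeomorphism $F$ of $M$. By Lemma~\ref{expand}, both $V$ and $\inter P'$ are expandable in $M$. Applied to $\inter P'$, Lemma~\ref{conj} shows that $F$ is isotopic to the identity. Applied to $V$, it shows that $F$ is isotopic to the conjugate of $f|V$ by a diffeomorphism $V\to M$. Thus $f|V$ is isotopic to the identity.
\end{proof}

\section{Symmetric groups in diffeotopy}\label{Sym}

We now show that the summands of an infinite sum can be permuted arbitrarily, in a manner that is coherent up to isotopy. Consider the diffeomorphisms $f$ of $\R^3$ that permute the balls $D_n$ and are translations near each of them. The derivative $df\co\R^3\to\GL^+(3,\R)$ is the identity on each $D_n$, so a lift to the universal (double) cover has a value $\pm1$ on each $D_n$. Let $\Gamma$ consist of those $f$ for which some lift has value $1$ on every $D_n$. By the chain rule, $\Gamma$ is a group.

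\begin{lem}\label{perm}
The natural homomorphism $\Gamma\to S_\infty$ is onto. Each element of its kernel is isotopic to the identity through diffeomorphisms fixing every $D_n$ pointwise.
\end{lem}

\begin{proof}
A {\em twist} about $D_n$ is the diffeomorphism supported in a thin shell around $D_n$ that rotates the concentric spheres about the first coordinate axis by angles increasing from $0$ to $2\pi$. Precomposing with it changes the sign of the lift on $D_n$ and on no other ball. Its square is isotopic to the identity within the shell, since $\pi_1(\SO(3))=\Z_2$.

Every permutation is a product of two permutations of order at most 2, as one checks on each finite or infinite cycle. Given such a $\sigma$, join each interchanged pair $D_m,D_n$, $m<n$, by an arc in the region $x_1\ge3m-1$, choosing the arcs disjoint from each other and from the other balls. This family is locally finite, so it thickens to a locally finite family of disjoint 3-balls, each containing one pair and missing the rest. By the Disk Theorem, a diffeomorphism supported in these 3-balls interchanges each pair by translations. After correction by twists, it lies in $\Gamma$. This proves surjectivity.

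Now let $f$ lie in the kernel. Let $A_n$ be the round ball about $0$ of radius $3n+\frac32$. It contains $D_0,\dots,D_n$ and misses the other $D_m$. After conjugating by a radial isotopy, we may assume $f$ is the identity near $A_0$. Suppose inductively that it is the identity near $A_n$. Let $Y=\R^3-\inter(A_n\cup\bigcup_{m>n}D_m)$, and let $a\subset Y$ be the segment of the first axis from $A_n$ to $D_{n+1}$. Since $Y$ is simply connected, $f(a)$ differs from $a$ by isotopy and crossing changes. Each crossing change can be achieved by an isotopy, sliding one strand along the arc and over the sphere $\partial D_{n+1}$ (the light bulb trick). So after an isotopy supported in $\inter Y$, we may assume $f$ fixes $a$ pointwise. It then changes the normal framing of $a$ by an integer, which is even because $f\in\Gamma$. We remove this by an even power of the twist about $D_{n+1}$, which does not change the isotopy class. By uniqueness of tubular neighborhoods, we can now make $f$ the identity on a neighborhood of $A_n\cup a\cup D_{n+1}$. An isotopy fixed near $A_n$ and all of the balls $D_m$ enlarges this neighborhood to contain $A_{n+1}$. Conjugating by it makes $f$ the identity near $A_{n+1}$.

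The $n$th step fixes $A_n$. Thus the infinite concatenation of these isotopies is eventually stationary on each compact set, and defines a smooth isotopy ending at the identity.
\end{proof}

For $f\in\Gamma$, the map $f\times\id_\R$ permutes the half-spaces $H_n$ by translations, so it is a diffeomorphism of our model with any summand $E$. The isotopies of the lemma similarly give isotopies of the model. We obtain a homomorphism
\[\Phi_E\co S_\infty\to\D_+(\natural_\infty E)\]
for which $\Phi_E(\sigma)$ has a representative translating each $H_n$ to $H_{\sigma(n)}$.

We call an element of $\D(M)$ {\em phantom} if its restriction to each compact codimension-0 submanifold is isotopic to the inclusion.

\begin{thm}\label{dich}
Let $R$ be an infinite sum.
\begin{itemize}
\item[(a)] If $R$ engulfs itself, then $\D_+(R)$ is trivial.
\item[(b)] Otherwise, $\D_+(R)$ has a subgroup isomorphic to $S_\infty$ that injects into $\D^\infty(R)$ and contains no nontrivial phantom element.
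\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Theorem~\ref{trivial}. For (b), use the model with summand $R$, and let $f$ be the above representative of $\Phi_R(\sigma)$. Suppose $\sigma(m)\ne m$. Both $H_m$ and its complementary half-space have type $R$, and $f$ sends $H_m$ into the interior of the latter. Since $R$ does not engulf itself, there is a compact codimension-0 submanifold $K\subset\inter H_m$ for which $f|K$ is not isotopic to the inclusion. Thus $\Phi_R(\sigma)$ is not phantom, and $\Phi_R$ is injective.

If $\Phi_R(\sigma)\in\ker r$, then by (I), $f$ is isotopic to a diffeomorphism with compact support. This support misses all but finitely many $H_m$, so the previous paragraph shows that $\sigma$ moves only finitely many indices. But $S_\infty$ contains a copy of itself in which each nontrivial element moves infinitely many indices: let it act on the first factor of $\N\times\N$, and identify this set with $\N$. The image of this copy under $\Phi_R$ is the required subgroup.
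\end{proof}

No larger group can replace $S_\infty$ in (b). The argument is familiar from the theory of surfaces of infinite type.

\begin{prop}\label{sharp}
For any manifold $M$, a subgroup of $\D(M)$ with no nontrivial phantom element embeds in $S_\infty$.
\end{prop}

\begin{proof}
Exhaust $M$ by compact codimension-0 submanifolds $K_n$. The space of embeddings $K_n\to M$ is separable and locally path connected, so it has countably many components. The group $\D(M)$ acts by composition on the countable set of all these components, and an element acting trivially is phantom.
\end{proof}

\begin{thm}\label{small}
If $E$ is a small exotic $\R^4$, then $R=\natural_\infty E$ does not engulf itself.
\end{thm}

\begin{proof}
By (H3), $R$ is small. Suppose it engulfs itself. Split $R\natural R$ into half-spaces $P$ and $P'$ of type $R$, and let $K\subset\inter P\approx R$ be compact. Choose a compactly supported isotopy $\psi_t$ moving $K$ into $\inter P'$. The set $K$ and the support of the isotopy lie in the interior of a boundary sum $J\natural J'$ of compact submanifolds, with $K\subset J\subset\inter P$ and $\psi_1(K)\subset J'\subset\inter P'$. Since $J'$ embeds in $S^4$, the inclusion of $J$ extends to an embedding $J\natural J'\to\inter P$ sending $J'$ into a smooth ball $B$. Transport $\psi_t$ by this embedding and extend it by the identity. Then $K$ lies in the smooth ball $\psi_1^{-1}(B)\subset\inter P$.

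It follows that $R$ is a nested union of smooth balls, each in the interior of the next. By the Disk Theorem the regions between them are products, so $R\approx\R^4$. But then $E\approx E\natural R\approx R\approx\R^4$, contrary to hypothesis.
\end{proof}

\begin{cor}\label{examples}
The conclusion of Theorem~\ref{dich}(b) holds for $\natural_\infty E$ whenever $E$ is a small exotic $\R^4$, and for each manifold constructed in \cite[Theorem~4.4]{G}.
\end{cor}

\begin{proof}
The first case is Theorem~\ref{small}. The manifolds of \cite[Theorem~4.4]{G} are infinite sums by construction, and that theorem shows that their groups $\D_+$ are nontrivial. So they cannot satisfy Theorem~\ref{dich}(a).
\end{proof}

\noindent Gompf's manifolds include uncountably many diffeomorphism types of small Stein $\R^4$-homeomorphs and uncountably many large ones, so Theorem~\ref{introEx} follows.

\begin{Remarks}
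(a) The subgroup $S_\infty$ cannot be lifted to an action on $R$. By Smith theory, an action of $(\Z_3)^3$ on $R$ has a fixed point, so an effective action would embed this group in $\GL(4,\R)$, which is impossible.

(b) The first paragraph of the proof of Theorem~\ref{dich} applies to any diffeomorphism that permutes the summands nontrivially. Thus, when Gompf's orientation-preserving actions are built with summand $R$, they inject into $\D_+(R)$ for every infinite sum $R$ with $\D_+(R)\ne1$.
\end{Remarks}

We turn to diffeomorphisms at infinity that do not extend. Here we need gauge theory, in the following form \cite[Section~3]{G}. There is a small exotic $R_S$, with a diffeomorphism at infinity $\tau$ and embeddings in $S^4$ and $X=K3\#\blow$, such that cutting out $R_S$ and regluing by $\tau$ gives
\[S^4_\tau\approx S^4,\qquad X_\tau\#k\blow\not\approx X\#k\blow\quad\text{for all }k\ge0.\]
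There is also a large exotic $R_L$ that embeds in $\blow$.

\begin{thm}\label{cok}
Let $F$ be an $\R^4$-homeomorph each of whose compact subsets embeds in a connected sum of copies of $\blow$, for example $\R^4$ or $R_L$. Let $R=\natural_\infty(R_S\natural F)$. A group $G$ is isomorphic to a subgroup of $\D^\infty(R)$ meeting $r(\D(R))$ trivially if and only if $G$ is countable.
\end{thm}

\begin{proof}
Such a subgroup injects into $\D^\infty(R)/r(\D(R))$, which is countable by \cite[Theorem~2.4]{G}. For the converse, we combine $\Phi_E$, where $E=R_S\natural F$, with the conjugation argument of \cite[Theorem~4.6]{G}.

By the topological Schoenflies Theorem, $\tau$ extends to a homeomorphism of $R_S$ \cite[Proposition~2.2]{G}. Pulling back the smoothing by it changes the smoothing of $R_S$ on a compact set, without changing its diffeomorphism type. Making this change in an embedded copy of $R_S$ is the same as regluing by $\tau$. Form the end sums away from this compact set. Let $\Sigma$ be the smoothing of the model with summand $E$, and let $\Sigma_n$ be obtained from $\Sigma$ by making the change in $H_n$. By (H3), there is a diffeomorphism $h\co(R,\Sigma_0)\to(R,\Sigma)$. Since $\Sigma_0=\Sigma$ outside a compact set, $h$ defines a class $[h]\in\D^\infty(R)$.

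A countable group $G$ acts freely on $G\times\N$, which we identify with $\N$. This embeds $G$ in $S_\infty$. It suffices to show that for $g\ne1$, the class $[h]\,r(\Phi_E(g))\,[h]^{-1}$ does not lie in $r(\D(R))$. Let $f$ represent $\Phi_E(g)$ as above, and let $n=g(0)\ne0$, so that $f$ carries $\Sigma_0$ to $\Sigma_n$. If the class lies in $r(\D(R))$, then by (I), $h\circ f\circ h^{-1}$ agrees near infinity with a diffeomorphism $q$ of $(R,\Sigma)$. Then
\[c=h^{-1}\circ q\circ h\circ f^{-1}\co(R,\Sigma_n)\to(R,\Sigma_0)\]
is a compactly supported diffeomorphism.

By (H3), the support of $c$ and the two altered compact sets lie in the interior of a boundary sum $J$ of compact submanifolds of copies of $R_S$ and $F$. Embed the piece from the copy of $R_S$ in $H_0$ into $X$, the pieces from other copies of $R_S$ into 4-spheres, and the pieces from copies of $F$ into sums of copies of $\blow$. This embeds $(J,\Sigma)$ in some $X\#k\blow$. Extending $c$ by the identity, we obtain $X\#S^4_\tau\#k\blow\approx X_\tau\#k\blow$, a contradiction.
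\end{proof}

\section{The universal $\R^4$}\label{Univ}

We need three known results.

\begin{itemize}
\item[(U1)] For every $\R^4$-homeomorph $E$, we have $E\natural R_U\approx R_U$ \cite{FT}.
\item[(U2)] Every self-diffeomorphism at infinity of $R_U$ extends \cite[Theorem~5.1]{G}.
\item[(Q)] Every connected, noncompact topological 4-manifold has a smoothing, which can be chosen to induce any given smoothing of its boundary (\cite[Corollary~2.2.3]{Q}; see also \cite[Section~8.2]{FQ}).
\end{itemize}

By (U1) and (H1), an $\R^4$-homeomorph containing a half-space of type $R_U$ is diffeomorphic to $R_U$. In particular, $R_U\approx\natural_\infty R_U$ is an infinite sum. We will show that it engulfs every $\R^4$-homeomorph. First we use (U2) to control the support of a diffeomorphism. Supports are always closed subsets of the ambient manifold.

\begin{lem}\label{local}
Let $\Sigma_0$ and $\Sigma_1$ be smoothings of $M=\R^4$ that agree outside a closed set $Z$. Let $O\supset Z$ be an open set that is diffeomorphic to $R_U$ in both smoothings. Suppose there is a diffeomorphism $k\co(M,\Sigma_0)\to(M,\Sigma_1)$ with $\supp k-O$ compact. Then there is a diffeomorphism $(M,\Sigma_0)\to(M,\Sigma_1)$ with support in $O$.
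\end{lem}

\begin{proof}
Choose a compact set $A\subset M$ whose interior contains $\supp k-O$. The set $S=Z\cup(\supp k-\inter A)$ is closed in $M$ and lies in $O$. Outside $A$, it agrees with the $k$-invariant set $Z\cup\supp k$. Hence, if we put
\[J=S\cap(A\cup k^{-1}(A)),\qquad J'=S\cap(A\cup k(A)),\]
then $J$ and $J'$ are compact subsets of $O$, and $k(S-J)=S-J'$.

Define a bijection $e\co O-J\to O-J'$ to be $k$ on $S-J$ and the identity on $O-S$. Near each point of $S-J$ it agrees with $k$, and on the open set $O-S$ the two smoothings agree. So $e$ is a diffeomorphism from $\Sigma_0$ to $\Sigma_1$. A sequence in $S$ diverges in $O$ if and only if it diverges in $M$, so $e$ and $e^{-1}$ preserve divergence in $O$. Thus $e$ defines a diffeomorphism at infinity from $(O,\Sigma_0)$ to $(O,\Sigma_1)$. By (U2), this extends over $O$. The extension is the identity outside the union of $S$ with a compact subset of $O$. That union is closed in $M$, so we can extend by the identity over $M$.
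\end{proof}

Fix an $\R^4$-homeomorph $E$. Start with the model with summand $R_U$, and also change the smoothing in the region $y>0$ to make $\{y\ge0\}$ a half-space of type $E$. We obtain a smoothing $\Sigma$ of $M=\R^4$, split by $y=0$ as $E\natural R_U$. The word ``Euclidean'' will refer to the original structure on $\R^4$. Each $H_n$ is both a standard Euclidean half-space and a $\Sigma$-half-space of type $R_U$. The main step is to push a compact set across one small box.

\begin{lem}\label{push}
Let $u\co\R^3\to[0,\infty)$ be smooth with compact support. Put $t=y-u(x)$ and $V=\{t<0\}$. Let $Q=\{x\in\Delta,\ |t|\le\delta\}$, where $\Delta\subset\R^3$ is a round ball and $\delta>0$. Suppose that $Q$ lies in the interior of a $\Sigma$-smooth 4-ball $B$. Then every compact set $K\subset V\cup\inter Q$ can be moved into $V$ by a $\Sigma$-smooth isotopy.
\end{lem}

\begin{proof}
Pushing vertically downward gives a homeomorphism $h$, with support $S\subset\inter Q$, such that $h(K)\subset V$. Choose $\epsilon\in(0,\delta/2)$ with $h(K)\subset\{t<-2\epsilon\}$. Choose a box $\Omega=\{|x|\le\rho,\ |t|\le\rho\}$ containing $K\cup B$, and hence $h(K)$. Let $H\subset V$ be one of the half-spaces $H_n$ that is disjoint from $\Omega$. We will replace $h$ by a diffeomorphism whose support can be isotoped into $H$.

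\smallskip\noindent{\em Step 1: Joining $Q$ to $H$.}
Consider the open set
\[W=V-\bigl(h(K)\cup(Q\cap\{t\le-2\epsilon\})\bigr).\]
It contains a path from $\inter Q$ to $\inter H$: travel in the level $t=-\epsilon$ until outside $\Omega$, and then continue in the connected set $V-\Omega$. Approximate this by a $\Sigma$-smooth arc $\alpha\subset W$. Apply Lemma~\ref{finger} in the smoothing $\Sigma$, first to $B$ and then to $\alpha$. We obtain a half-space $N\supset H$ with $B\cup\alpha\subset\inter N$, and a compactly supported $\Sigma$-isotopy $s_\lambda$, $0\le\lambda\le1$, with $s_1(N)=H$. In particular, $N$ and $H$ coincide outside a compact set.

Within $W\cap\inter N$, approximate $\alpha$ by a Euclidean smooth arc transverse to $\partial Q$ and $\partial H$. Pass to a subarc from $\partial Q$ to $\partial H$ with interior disjoint from $Q\cup H$. It begins on the side of $Q$, at a point with $-2\epsilon<t<0$. Thicken it to a Euclidean 1-handle $T\subset W\cap\inter N$ joining $Q$ to $H$. Define
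\[Q_1=Q\cap\{t\le0\},\qquad Q_2=Q\cap\{t\ge-2\epsilon\},\qquad Q_0=Q_1\cap Q_2,\]
and let $O_i=\inter(Q_i\cup T\cup H)$. Each $O_i$ is homeomorphic to $\R^4$, being the interior of a boundary sum of a ball and a half-space. We have
\[\inter H\subset O_0\subset O_i\subset\inter N,\qquad O_1\subset V,\qquad O_2\cap h(K)=\emptyset.\]
Finally, remove a $\Sigma$-smooth boundary collar from $H$ to get a half-space $H'\subset\inter H$ of type $R_U$.

\smallskip\noindent{\em Step 2: An intermediate smoothing.}
Let $\Sigma'=h_*\Sigma$, so that $h\co(M,\Sigma)\to(M,\Sigma')$ is a diffeomorphism and $\Sigma'=\Sigma$ outside $S$. Let $L=S\cap\{t=-\epsilon\}$. We define a smoothing $\Sigma^*$ of $M-L$ by using $\Sigma$ where $t>-\epsilon$, $\Sigma'$ where $t<-\epsilon$, and their common restriction on $M-S$.

The compact set $L$ lies in the connected open set $O_0-H'$. This open set also contains a ray that is closed in $M$, running in the collar of $H$. Hence, $L$ lies in a connected, noncompact subset of $O_0-H'$ that is closed in $M$. Choose a function on $M$ that is $1$ near this subset, $0$ near the complement of $O_0-H'$, and $\Sigma^*$-smooth on $M-L$. A component of a regular superlevel set is then a connected, noncompact topological 4-manifold $Y\subset O_0-H'$, closed in $M$, with $L\subset\inter Y$ and with $\Sigma^*$-smooth boundary. By (Q), the smoothing of $\partial Y$ extends over $Y$. Gluing this to $\Sigma^*$ on $M-\inter Y$ gives a smoothing $\Sigma''$ of $M$. By construction,
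\begin{align*}
\Sigma''&=\Sigma\quad\text{outside the closed set }\ Y\cup(S\cap\{t\le-\epsilon\})\subset O_1,\\
\Sigma''&=\Sigma'\quad\text{outside the closed set }\ Y\cup(S\cap\{t\ge-\epsilon\})\subset O_2.
\end{align*}

\smallskip\noindent{\em Step 3: A diffeomorphism moving $K$ into $V$.}
The three smoothings $\Sigma$, $\Sigma'$ and $\Sigma''$ agree outside the closed set $Y\cup S\subset\inter N-H'$. So in each of them, the sets $O_1$, $O_2$ and $\inter N$ are $\R^4$-homeomorphs containing the half-space $H'$ of type $R_U$. All are therefore diffeomorphic to $R_U$. In particular, $N$ is a half-space of type $R_U$ in each smoothing. By uniqueness of half-spaces, any two of the three smoothings are related by a diffeomorphism $k$ of $M$ with support in $\inter N$. The closed set $\supp k-O_i$ lies in the bounded set $\inter N-\inter H$, so it is compact. Lemma~\ref{local} now gives diffeomorphisms
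\[b\co(M,\Sigma')\to(M,\Sigma''),\qquad a\co(M,\Sigma'')\to(M,\Sigma)\]
with supports in $O_2$ and $O_1$, respectively. Then $g=a\circ b\circ h$ is a self-diffeomorphism of $(M,\Sigma)$ supported in $\inter N$. The map $b$ fixes $h(K)$, and $a$ preserves $V$. Hence $g(K)=a(h(K))\subset V$.

\smallskip\noindent{\em Step 4: The isotopy.}
Let $g_\lambda=s_\lambda\circ g\circ s_\lambda^{-1}$. Then $g_0=g$, while $g_1$ is supported in $H$ and so fixes $K$ pointwise. Thus $g\circ g_\lambda^{-1}$ is a $\Sigma$-smooth isotopy that starts at the identity and carries $K$ to $g(K)\subset V$.
\end{proof}

\begin{prop}\label{engulf}
The manifold $R_U$ engulfs every $\R^4$-homeomorph $E$.
\end{prop}

\begin{proof}
Let $K\subset M$ be compact. Choose a smooth, compactly supported $u\ge0$ with $K\subset\{y<u(x)\}$. The set $A=\{x\in\supp u,\ 0\le y\le u(x)\}$ is compact. So there is a $\delta>0$ such that every set of Euclidean diameter less than $10\delta$ meeting $A$ lies in the interior of a $\Sigma$-smooth ball. Cover $\supp u$ by the interiors of round balls $\Delta_1,\dots,\Delta_l$, each meeting $\supp u$, having diameter less than $\delta$, and on which $u$ varies by less than $\delta$. Choose smooth functions $\rho_j\ge0$ supported in $\inter\Delta_j$ whose sum is $1$ on $\supp u$. Fix an integer $n>\max u/\delta$. The functions
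\[\frac{k+\rho_1+\dots+\rho_j}{n}\,u,\qquad 0\le k<n,\quad 0\le j\le l,\]
in lexicographic order, form a sequence $0=u_0\le u_1\le\dots\le u_m=u$. Each difference $u_{i+1}-u_i$ is less than $\delta$ and is supported in some $\inter\Delta_j$.

For this $j$, the box $Q=\{x\in\Delta_j,\ |y-u_i(x)|\le\delta\}$ meets $A$. Since $u_i$ varies by less than $3\delta$ on $\Delta_j$, the box has diameter less than $10\delta$, so it lies in the interior of a $\Sigma$-smooth ball. Writing $V_i=\{y<u_i(x)\}$, we have $V_{i+1}\subset V_i\cup\inter Q$. By Lemma~\ref{push}, each compact subset of $V_{i+1}$ can be isotoped into $V_i$. After $m$ steps, $K\subset V_m$ has been isotoped into $V_0=\{y<0\}$, the interior of the half-space of type $R_U$.
\end{proof}

\begin{thm}\label{univ}
The group $\D_+(R_U)$ is trivial, and $r\co\D(R_U)\to\D^\infty(R_U)$ is an isomorphism of groups of order 2.
\end{thm}

\begin{proof}
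The infinite sum $R_U$ engulfs itself by Proposition~\ref{engulf}, so Theorem~\ref{trivial} gives the first statement. By (U1) and its mirror image, $R_U\approx R_U\natural\overline{R_U}\approx\overline{R_U}$. Thus there is an orientation-reversing self-diffeomorphism, and $\D(R_U)\cong\Z_2$. The map $r$ is onto by (U2), and it is injective since orientation is detected at infinity.
\end{proof}

\begin{cor}\label{isom}
Let $G$ be $\Z^3$ or any finite cyclic group. There is a complete metric on $R_U$ with an effective isometric $G$-action, each of whose elements is isotopic to the identity.
\end{cor}

\begin{proof}
Let $G$ act on $\R^4$ by horizontal translations or by rotations, respectively, freely permuting a locally finite family of disjoint standard half-spaces. Equivariantly resmooth these to have type $R_U$. By (U1), this gives an effective, orientation-preserving action on $R_U$. For $\Z^3$, lift a complete metric from the quotient manifold. For finite $G$, add together the translates of any complete metric. Theorem~\ref{univ} now applies.
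\end{proof}

\end{document}
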